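\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotic commonality of blow-ups of triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Ramsey multiplicity constant} $c_k(H)$ is the least possible limiting density of monochromatic copies of $H$ in $k$-edge-colourings of large complete graphs. The random colouring gives $c_k(H)\leq k^{1-e(H)}$. The Burr--Rosta conjecture, that equality holds for two colours, is true for paths and cycles but false in general.

We show that the random colouring has the right exponent for the blow-ups $F[n]$ of every triangle-free graph $F$, in any number of colours: $c_k(F[n])=k^{-e(F)n^2-O(n)}$. For $k\geq 3$ this characterises triangle-free graphs, since a triangle in $F$ allows a saving exponential in $n^2$.

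The main step is the homomorphism inequality $t_{F[n]}(W)\geq \exp(-O(n))\,t_F(W)^{n^2}$, which holds uniformly over graphons $W$ with $t_F(W)$ bounded away from zero. Its exponent is optimal, and it too holds exactly when $F$ is triangle-free. It also gives, for triangle-free $F$, a constant independent of $F$ in Nikiforov's theorem on logarithmic blow-ups.
\end{abstract}

\section{Introduction}
A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$, and the \emph{homomorphism density} of a graph $H$ in $W$ is
\[
t_H(W):=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\prod_{v\in V(H)}dx_v .
\]
Edge-colourings of large complete graphs are modelled by \emph{$k$-colourings}, that is, tuples of graphons with $W_1+\dots+W_k=1$. The \emph{Ramsey multiplicity constant} $c_k(H)$ is the infimum of $\sum_i t_H(W_i)$ over all $k$-colourings. The constant colouring shows that $c_k(H)\leq k^{1-e(H)}$, and $H$ is \emph{$k$-common} if equality holds.

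Following Goodman's work on triangles~\cite{G59}, Erd\H{o}s~\cite{E62} conjectured that all complete graphs are $2$-common, and Burr and Rosta~\cite{BR80} conjectured the same for all graphs. Thomason~\cite{T89} and Sidorenko~\cite{S89} found counterexamples. Fox~\cite{F08} showed that even the exponent can be wrong, as $c_2(H)$ may be as small as $2^{-\Omega(e(H)\log e(H))}$. On the positive side, paths and cycles are $2$-common~\cite{S89}, and Kim and Lee~\cite{KL} proved a density-sensitive strengthening of this fact. Kr\'al', Noel, Norin, Volec, and Wei~\cite{KNNVW} constructed connected non-bipartite $k$-common graphs, and Kr\'al', Volec, and Wei~\cite{KVW} constructed $2$-common graphs of any chromatic number. Both constructions rely on attaching a large complete bipartite graph.

It is natural to ask for which graphs the random colouring is at least approximately optimal. For bipartite $H$, the approximate form of Sidorenko's inequality due to Conlon, Fox, and Sudakov~\cite{CFS} gives $c_k(H)\geq k^{-e(H)-v(H)}$. We prove a bound of the same shape for dense graphs that may be far from bipartite. The \emph{blow-up} $F[n]$ is obtained from $F$ by replacing each vertex by $n$ independent vertices and each edge by a copy of $K_{n,n}$. Our main result compares the density of $F[n]$ with that of $F$.

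\begin{theorem}\label{thm:main}
Let $F$ be a triangle-free graph and let $\gamma>0$. There is a constant $C$ such that, for every $n\geq1$ and every graphon $W$ with $t_F(W)\geq\gamma$,
\begin{equation}\label{eq:main}
t_{F[n]}(W)\geq \exp(-Cn)\,t_F(W)^{n^2}.
\end{equation}
\end{theorem}

Constant graphons show that the exponent $n^2$ cannot be lowered. The essential feature is that $C$ does not depend on $W$, so that $W$ may be chosen adversarially for each $n$. Together with the commonality of cycles, Theorem~\ref{thm:main} gives $c_2(C_\ell[n])=2^{-\ell n^2-O(n)}$ for all $\ell\geq4$. In fact, $F$ need not be common, and the number of colours is arbitrary.

\begin{theorem}\label{thm:mult}
Let $F$ be a triangle-free graph and let $k\geq2$. There is a constant $C$ such that, for every $n\geq 1$,
\[
k^{-e(F)n^2-Cn}\leq c_k(F[n])\leq k^{1-e(F)n^2}.
\]
\end{theorem}

Thus, the Burr--Rosta conjecture holds for $H=F[n]$ up to a factor $\exp(O(v(H)))$, whatever the chromatic number of $F$. Every blow-up of $F$ is itself triangle-free, so Theorem~\ref{thm:mult} also covers parts whose sizes are in any fixed rational proportions. The proof gives stability as well; see Corollary~\ref{cor:stab}. Triangle-freeness is exactly the right hypothesis.

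\begin{theorem}\label{thm:triangle}
Let $F$ contain a triangle and let $k\geq3$. There is $\delta>0$ such that, for all large $n$, some $k$-colouring satisfies
\[
t_F(W_i)=(1+O(1/n))\,k^{-e(F)}\quad\text{and}\quad t_{F[n]}(W_i)\leq k^{-(1+\delta)e(F)n^2}
\]
for every $i$. In particular, Theorem~\ref{thm:main} fails for $F$, and so does Theorem~\ref{thm:mult} for each $k\geq3$.
\end{theorem}

Cummings and Young~\cite{CY} proved that no graph with a triangle is $3$-common. Theorems~\ref{thm:mult} and~\ref{thm:triangle} show that, among large blow-ups, triangles are the only cause of a failure on the scale of the number of edges. We stress that we do not remove the error term $Cn$, so we do not prove that $F[n]$ is exactly $k$-common. The case of two colours and graphs with triangles, which includes $K_{n,n,n}$, also remains open.

\medskip

The problem of bounding $t_{F[n]}$ in terms of $t_F$ was studied, for triangles, by Shapira and Yuster~\cite{SY}. Duplicating one vertex at a time and using Jensen's inequality gives
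\begin{equation}\label{eq:trivial}
t_{F[n]}(W)\geq t_F(W)^{n^{v(F)}}.
\end{equation}
One may duplicate a whole independent set at once, which yields the exponent $n^2$ for bipartite $F$ but only $n^3$ for an odd cycle.

A closely related theorem of Nikiforov~\cite{N08} says that an $N$-vertex graph $G$ with $t_F(G)\geq\gamma$ contains $F[n]$ with $n=\Omega_{F,\gamma}(\log N)$; see~\cite{FLW,FWZ} for improvements. For triangle-free $F$, Gir\~ao, Hunter, and Wigderson~\cite{GHW} obtained the optimal order $n\geq\alpha_F\log N/\log(1/\gamma)$. This is the closest earlier result to Theorem~\ref{thm:main}. Their argument raises the density to a constant power for each vertex of $F$, and gives $\alpha_F=v(F)^{-O(v(F))}$. Their bound holds for all $N$. Once $N$ is large in terms of $F$ and $\gamma$, the dependence on $F$ can be removed.

\begin{corollary}\label{cor:nik}
Let $F$ be a triangle-free graph and let $0<\gamma<1$. Every $N$-vertex graph $G$ with $t_F(G)\geq\gamma$ contains $F[n]$ for some $n\geq(1/4-o(1))\log N/\log(1/\gamma)$, where $o(1)\to0$ as $N\to\infty$.
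\end{corollary}

\medskip

We embed $F[n]$ one copy of $F$ at a time. Before each round we shrink the sets of available vertices so as to optimise a trade-off between their sizes and the density of $F$. Embedding with such density-boosting steps is familiar from~\cite{CGMS,FWZ}, and the optimised sets resemble the spread rectangles of Kelley, Lovett, and Meka~\cite{KLM}. The new point is that, at an optimum, each of the bipartite graphs involved is within $O(1/n)$ of rank one, in a norm stronger than the cut norm. For triangle-free $F$, a round then changes the density of $F$ by only $O(1/n^2)$ on average, and this costs a constant factor in the final count.

\section{Preliminaries}\label{sec:prelim}

Throughout, $F$ is a fixed graph with $m$ vertices and at least one edge, and $0<\gamma\leq 1$. We mostly work on finite probability spaces. A function $U(x,y)$ on a product of two such spaces acts by $(Uf)(x)=\int U(x,y)f(y)\,d\mu(y)$. We use the two norms
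\[
\|U\|_\square:=\sup_{|f|,|g|\leq1}|\langle g,Uf\rangle|
\qquad\text{and}\qquad
\|U\|_*:=\sup_{|f|\leq1}\|Uf\|_2\ \vee\ \sup_{|g|\leq1}\|U^{\mathsf T}g\|_2 ,
\]
where $\vee$ denotes the maximum. The first is equivalent to the usual cut norm, and
\begin{equation}\label{eq:norms}
\|U\|_\square\leq\|U\|_*,\qquad \|U\|_*^2\leq\|U\|_\infty\|U\|_\square .
\end{equation}
For functions indexed by the edges of a graph, $U_{vu}$ always denotes the transpose of $U_{uv}$.

\begin{lemma}\label{lem:count}
Let $H$ be a graph with a probability space $(\Omega_v,\mu_v)$ at each vertex. Let $f_v$ and $U_{uv}$ be functions on $\Omega_v$ and $\Omega_u\times\Omega_v$, bounded in absolute value by $L$. Put $\theta=\max\|U_{uv}\|_*$ and
\[
I=\int\prod_{v\in V(H)}f_v(x_v)\prod_{uv\in E(H)}U_{uv}(x_u,x_v)\,d\mu .
\]
With implicit constants depending only on $H$ and $L$, the following hold.
\begin{enumerate}
\item[(a)] $I=O(\|U_{uv}\|_\square)$ for every edge $uv$.
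\item[(b)] If $H$ is triangle-free and has at least two edges, then $I=O(\theta^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), fix all variables except $x_u$ and $x_v$. For (b), note that $H$ has at least three non-isolated vertices, so two of them, $u$ and $u'$, are non-adjacent. Integrating out $x_u$ and $x_{u'}$ produces two functions $K_u$ and $K_{u'}$ of the other variables, and $|I|=O(\|K_u\|_2\|K_{u'}\|_2)$ by Cauchy--Schwarz. Let $z$ be a neighbour of $u$ and fix all variables but $x_z$. Then $K_u$ is $U_{zu}$ applied to a bounded function. Hence $\|K_u\|_2=O(\theta)$, and the same holds for $u'$.
\end{proof}

Part (b) is our only use of triangle-freeness. Applied to each subgraph of a triangle-free graph $H$, it gives
\begin{equation}\label{eq:expand}
\int\prod_v f_v\prod_{uv\in E(H)}(1+U_{uv})\,d\mu
=\prod_v\int f_v+\sum_{uv\in E(H)}\langle f_u,U_{uv}f_v\rangle\prod_{z\neq u,v}\int f_z+O(\theta^2).
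\end{equation}

We shall prove a partite form of Theorem~\ref{thm:main}. Fix finite sets $\Omega_v$ for $v\in V(F)$ and functions $W_{uv}:\Omega_u\times\Omega_v\to[0,1]$ for $uv\in E(F)$. A \emph{weighting} $w=(w_v)$ consists of a nonzero measure on each $\Omega_v$. We discard points of measure zero, and write
\[
|w|:=\prod_v w_v(\Omega_v),\qquad \mu_v:=w_v/w_v(\Omega_v),\qquad \mu:=\prod_v\mu_v .
\]
For a tuple $f=(f_v)$ of functions on the sets $\Omega_v$, let
\[
T(f):=\int\prod_{uv\in E(F)}W_{uv}(x_u,x_v)\prod_vf_v(x_v)\,d\mu,\qquad M(f):=\prod_v\int f_v\,d\mu_v .
\]
The density of $F$ is $a(w):=T(1)$. The weighted count of blow-ups is
\[
Z_n(w):=\int\prod_{uv\in E(F)}\ \prod_{i,j=1}^nW_{uv}(x_{u,i},x_{v,j})\prod_{v}\prod_{i=1}^n dw_v(x_{v,i}).
\]

\begin{theorem}\label{thm:partite}
If $F$ is triangle-free, there is $C=C(F,\gamma)$ such that
$Z_n(w)\geq\exp(-Cn)\,|w|^n\,a(w)^{n^2}$ whenever $n\geq1$ and $a(w)\geq\gamma$.
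\end{theorem}

Approximating a graphon $W$ in $L^1$ by step functions, and using $\gamma/2$ in place of $\gamma$, we obtain the following. If the sets $S_v\subseteq[0,1]$ have measure at least $\eps$, and the average $a$ of $\prod_{uv\in E(F)}W(x_u,x_v)$ over $\prod_vS_v$ is at least $\gamma$, then
\begin{equation}\label{eq:sets}
t_{F[n]}(W)\geq\exp(-Cn)\,\eps^{mn}a^{n^2}.
\end{equation}
Theorem~\ref{thm:main} is the case $\eps=1$.

\begin{proof}[Proof of Corollary~\ref{cor:nik}]
Suppose that $G$ contains no $F[n]$, and let $n<j\leq2n$. Every homomorphism from $F[j]$ to $G$ identifies two vertices, and so is determined by that pair and its restriction to $F[j]$ minus one of them. The latter graph contains $F[j-1]$, so $t_{F[j]}(G)\leq(2mn)^2\,t_{F[j-1]}(G)/N$. By Theorem~\ref{thm:main},
\[
\exp(-2Cn)\,\gamma^{4n^2}\leq t_{F[2n]}(G)\leq\big((2mn)^2/N\big)^n .
\]
Hence $\log N\leq4n\log(1/\gamma)+2\log(2mn)+2C$, as required.
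\end{proof}

Finally, we need Szemer\'edi's regularity lemma in the following standard form (see~\cite[Chapter~9]{L12}). For every $\eps>0$ there is $K=K(F,\eps)$ such that each $\Omega_v$ has a partition into at most $K$ parts with this property: for each edge $uv$, the pairs of parts that are not $\eps$-regular have total measure at most $\eps$. Here a pair $(A,B)$ is \emph{$\eps$-regular} if $W_{uv}$ minus its average on $A\times B$ has cut norm at most $\eps$, with respect to the normalised measures on $A$ and $B$.

\section{Proof of the main theorem}\label{sec:main}

In this section $F$ is triangle-free, and all implicit constants depend only on $F$ and $\gamma$. For $x\in\Omega_v$ and $f=(f_u)_{u\neq v}$, let $T_x(f)$ be the integral defining $T$ with $x_v$ fixed to be $x$. In this case, $M(f)$ is the product over $u\neq v$. A weighting $w$, with $a=a(w)$, is \emph{$\eta$-uniform} if
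\begin{enumerate}
\item[(U1)] $T(f)\leq aM(f)+\eta M(f)^{2/3}$ whenever all the $f_v$ take values in $[0,1]$, and
\item[(U2)] $T_x(1)\geq a-\eta$ for every $v$ and every $x\in\Omega_v$.
\end{enumerate}
The optimised weightings will turn out to be $O(1/n)$-uniform. The first lemma converts these one-sided conditions into a two-sided estimate in $L^2$.

\begin{lemma}\label{lem:L2}
Let $w$ be $\eta$-uniform and let $v\in V(F)$. If $|f_u|\leq1$ for all $u\neq v$, then the function $h_f(x):=T_x(f)-aM(f)$ on $\Omega_v$ satisfies $\|h_f\|_2=O(\eta)$. In particular, $T(f)=aM(f)+O(\eta)$ whenever $|f_u|\leq1$ for all $u\in V(F)$.
\end{lemma}
\begin{proof}
By multilinearity we may assume that $0\leq f_u\leq1$. For $s>0$, let $S=\{h_f>s\}$. Applying (U1) with $f_v=1_S$ gives $s\mu_v(S)\leq\eta\mu_v(S)^{2/3}$, so $\mu_v(S)\leq(\eta/s)^3$. Therefore the positive part of $h_f$ has $L^2$ norm $O(\eta)$.

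Now sum $h_g$ over the $2^{m-1}$ tuples $g$ with $g_u\in\{f_u,1-f_u\}$. The sum is $T_x(1)-a$, which is at least $-\eta$ by (U2). Thus the negative part of $h_f$ is at most $\eta$ plus the positive parts of the other $h_g$.
\end{proof}

Uniformity does not force each $W_{uv}$ to be nearly constant. For instance, a vertex may have a high degree towards one class and a correspondingly low degree towards another. The next lemma shows that nothing else can happen. Define
\[
p_{uv}:=\iint W_{uv},\qquad D_{uv}:=\frac{W_{uv}1}{p_{uv}},\qquad \rho_u:=\prod_{v\in N(u)}D_{uv},\qquad\sigma_u:=\frac{\rho_u}{\int\rho_u},
\]
so that $D_{uv}$, $\rho_u$ and $\sigma_u$ are functions on $\Omega_u$. Define $U_{uv}$ and $A$ by
\[
W_{uv}(x,y)=p_{uv}D_{uv}(x)D_{vu}(y)\big(1+U_{uv}(x,y)\big),\qquad A:=\prod_{uv\in E(F)}p_{uv}\prod_v\int\rho_v .
\]
If $a\geq\gamma/2$ and $\eta\leq\gamma/4$, then $(W_{uv}1)(x)\geq T_x(1)\geq\gamma/4$ by (U2). Hence $p_{uv}$, $D_{uv}$, $\rho_u$, $\sigma_u$ and $A$ all lie between two positive constants, and $U_{uv}$ is bounded. In this notation,
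\begin{equation}\label{eq:gauge}
\prod_{uv\in E(F)}W_{uv}(x_u,x_v)=A\prod_v\sigma_v(x_v)\prod_{uv\in E(F)}\big(1+U_{uv}(x_u,x_v)\big).
\end{equation}

\begin{lemma}\label{lem:structure}
There is $\eta_0=\eta_0(F,\gamma)>0$ such that every $\eta$-uniform weighting with $\eta\leq\eta_0$ and $a\geq\gamma/2$ satisfies
\[
\|U_{uv}\|_*=O(\eta),\qquad\|\sigma_v-1\|_2=O(\eta),\qquad A=a+O(\eta).
\]
\end{lemma}
\begin{proof}
Let $E_{uv}(x,y):=W_{uv}(x,y)-p_{uv}D_{uv}(x)D_{vu}(y)$, and note that $E_{uv}1=0$ for both orders of $u$ and $v$. Put $\theta_1=\max\|E_{uv}\|_\square$ and $\theta_2=\max\|E_{uv}\|_*$. Then $\|U_{uv}\|_*=O(\theta_2)$.

\medskip
\noindent\emph{Step 1: $\theta_1\to0$ uniformly as $\eta\to0$.}
Apply the regularity lemma with a parameter $\eps$, and let $\overline W_{uv}$ be obtained by averaging $W_{uv}$ over the pairs of parts. Then $\|W_{uv}-\overline W_{uv}\|_\square\leq2\eps$. Consider the at most $K^m$ boxes formed by choosing one part from each $\Omega_v$. On a box all of whose pairs are regular, the average of $\prod W_{uv}$ is $\prod\overline W_{uv}+O(\eps)$ by Lemma~\ref{lem:count}(a). The other boxes have total measure $O(\eps)$. By Lemma~\ref{lem:L2}, the integral of $\prod W_{uv}-a$ over each box is $O(\eta)$. Therefore,
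\[
\delta:=\Big\|\prod_{uv\in E(F)}\overline W_{uv}-a\Big\|_1=O(\eps+K^m\eta).
\]
Fix an edge $uv$ and write $\overline W=\overline W_{uv}$. Fixing the other variables suitably, we find functions $\alpha,\beta$ with values in $[0,1]$ such that $Q(x,y)=\alpha(x)\beta(y)\overline W(x,y)$ satisfies $\|Q-a\|_1\leq\delta$. Let
\[
R(x,x',y,y'):=\overline W(x,y)\overline W(x',y')-\overline W(x,y')\overline W(x',y).
\]
The same expression formed from $Q$ equals $\alpha(x)\alpha(x')\beta(y)\beta(y')R$, and has $L^1$ norm at most $4\delta$. Moreover, $\alpha(x)\beta(y)\geq Q(x,y)\geq a/2$ outside a set of measure $O(\delta)$. Hence $\|R\|_1=O(\delta)$. Integrating over $x'$ and $y'$, we see that $p_{uv}\overline W$ is within $O(\delta)$ in $L^1$ of the product of the two degree functions of $\overline W$. These differ from the degree functions of $W_{uv}$ by at most $2\eps$ in $L^1$. So $\theta_1=O(\eps+K^m\eta)$, which proves the claim as $\eps$ is arbitrary.

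\medskip
\noindent\emph{Step 2: $\theta_2=O(\eta+\theta_1)$.}
Fix an edge $vu$ and a point $x\in\Omega_v$. Let $f_u$ be bounded and let $f_z=1$ for $z\neq u,v$. In $T_x(f)$, replace $W_{zz'}$ by $W_{zz'}-E_{zz'}$ for each edge $zz'$ that misses $v$. By Lemma~\ref{lem:count}(a), the error is $O(\theta_1)$ uniformly in $x$. The new integral factorises, so
\[
T_x(f)=B(x)\,\big(W_{vu}(bf_u)\big)(x)+O(\theta_1),\qquad b:=\rho_u/D_{uv},
\]
where $B$ is bounded and does not depend on $f_u$. Taking $f_u=1$ and using (U2) and Step~1, we see that $B$ is also bounded away from zero. Now take $f_u=g/b$. By Lemma~\ref{lem:L2}, for every $g$ with $|g|\leq2$ there is a number $\kappa(g)$ such that
\[
\|W_{vu}g-\kappa(g)/B\|_2=O(\eta+\theta_1).
\]
Given $|h|\leq1$, let $g=h-\langle D_{uv},h\rangle$. Then $W_{vu}g=E_{vu}h$, and this function has mean zero. Hence $\kappa(g)=O(\eta+\theta_1)$, and so $\|E_{vu}h\|_2=O(\eta+\theta_1)$.

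\medskip
\noindent\emph{Step 3: $\theta_1=O(\eta+\theta_2^2)$.}
Fix an edge $uv$ and functions $|h_u|,|h_v|\leq1$. Put
\[
f_u=\frac{D_{uv}}{\sigma_u}\big(h_u-\langle D_{uv},h_u\rangle\big),\qquad f_v=\frac{D_{vu}}{\sigma_v}\big(h_v-\langle D_{vu},h_v\rangle\big),
\]
and $f_z=1$ otherwise. Expand $T(f)$ using~\eqref{eq:gauge} and~\eqref{eq:expand}. Both $\sigma_uf_u$ and $\sigma_vf_v$ have mean zero, so the only explicit term that survives is the one for the edge $uv$. This gives
\[
T(f)=\frac{A}{p_{uv}}\langle h_u,E_{uv}h_v\rangle+O(\theta_2^2).
\]
On the other hand, $T(f)=a\int f_u\int f_v+O(\eta)$ by Lemma~\ref{lem:L2}. Comparing the same two estimates with $f_v$ replaced by $1$ shows that $\int f_u=O(\eta+\theta_2)$, and likewise for $f_v$. Hence $\langle h_u,E_{uv}h_v\rangle=O(\eta+\theta_2^2)$.

\medskip
Steps 2 and 3 give $\theta_2=O(\eta+\theta_2^2)$. By Step~1 and~\eqref{eq:norms}, we can make $\theta_2$ as small as we wish by the choice of $\eta_0$. Therefore $\theta_2=O(\eta)$.

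Finally, for $x\in\Omega_v$, expand $T_x(1)$ using~\eqref{eq:gauge}. The main term is $A\sigma_v(x)$. A term containing a factor $U_{zz'}$ with $v\notin\{z,z'\}$ is $O(\eta)$ for every $x$. Every other term is a bounded multiple of $(U_{vu}\sigma_u)(x)$ for some $u$, and so has $L^2$ norm $O(\eta)$. With Lemma~\ref{lem:L2}, this yields $\|A\sigma_v-a\|_2=O(\eta)$. As $\int\sigma_v=1$, the last two assertions follow.
\end{proof}

We now analyse one round of the embedding. Let $x=(x_v)$ be a random copy of $F$, chosen with density $a^{-1}\prod W_{uv}(x_u,x_v)$ with respect to $\mu$. The vertices that remain available are described by
\[
w^x_u(y):=w_u(y)\prod_{v\in N(u)}W_{uv}(y,x_v).
\]
Separating the first vertex of each class of $F[n]$ from the others gives
\begin{equation}\label{eq:rec}
Z_n(w)=|w|\,a\;\EE\big[Z_{n-1}(w^x)\big],
\end{equation}
where $Z_{n-1}(w^x)=0$ if some $w_u^x$ vanishes.

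\begin{lemma}\label{lem:round}
Let $w$ be $\eta$-uniform, where $\eta$ is sufficiently small and $a\geq\gamma/2$. There is an event $\G$ of probability $1-O(\eta^2)$, on which $w^x$ is a weighting, such that
\begin{enumerate}
\item[(a)] $a(w^x)=a+O(\eta)$ everywhere on $\G$,
\item[(b)] $\EE[a(w^x)\mid\G]=a+O(\eta^2)$, and
\item[(c)] $\EE[\log|w^x|\mid\G]=\log|w|+2\log a+O(\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define the bounded functions
\[
\psi_u^x(y):=\sigma_u(y)\prod_{v\in N(u)}\big(1+U_{uv}(y,x_v)\big),\qquad r_u(x):=\int\psi_u^x\,d\mu_u .
\]
Then $\prod_{v\in N(u)}W_{uv}(y,x_v)=\psi_u^x(y)\,(\int\rho_u)\prod_{v\in N(u)}p_{uv}D_{vu}(x_v)$. Consequently,
\begin{equation}\label{eq:new}
|w^x|=|w|\,A^2\prod_v\sigma_v(x_v)r_v(x),\qquad a(w^x)=\frac{T(\psi^x)}{M(\psi^x)} .
\end{equation}
Expand the product in $\psi_u^x$. As a function of one of the variables $x_v$, each term of $r_u-1$ is $U_{vu}$ applied to a bounded function. The law of $x$ has bounded density, so Lemma~\ref{lem:structure} gives
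\[
\EE\,(r_u(x)-1)^2=O(\eta^2),\qquad\EE\,(\sigma_v(x_v)-1)^2=O(\eta^2).
\]
Let $\G$ be the event that $r_u(x)\geq1/2$ for all $u$. It has probability $1-O(\eta^2)$ by Chebyshev's inequality. Part (c) follows from~\eqref{eq:new} and $A=a+O(\eta)$, since the logarithm is Lipschitz away from zero.

Let $\Delta(x):=T(\psi^x)-aM(\psi^x)$. By Lemma~\ref{lem:L2}, $\Delta(x)=O(\eta)$ for every $x$. On $\G$ we have $M(\psi^x)=\prod_ur_u(x)\geq2^{-m}$, and therefore
\[
a(w^x)-a=\frac{\Delta(x)}{M(\psi^x)}=\Delta(x)+O\Big(\eta\sum_u|r_u(x)-1|\Big).
\]
This proves (a), and reduces (b) to showing that $\EE\,\Delta=O(\eta^2)$.

By~\eqref{eq:gauge}, we may write
\[
a=AI_1,\qquad\EE\,M(\psi^x)=\frac Aa\,I_3,\qquad\EE\,T(\psi^x)=\frac{A^2}a\,I_4 ,
\]
where each $I_j$ is an integral as in~\eqref{eq:expand} over a subgraph of $F[2]$ that has $j$ copies of each edge of $F$. Explicitly, label the vertices of $F[2]$ by $x_v$ and $y_v$. Then $I_1$ uses the edges $x_ux_v$, the integral $I_3$ also uses $x_uy_v$ and $y_ux_v$, and $I_4$ uses all the edges. All vertex functions are $\sigma_v$, except that $y_v$ carries $\sigma_v^2$ in $I_4$.

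By Lemma~\ref{lem:structure}, for $i,i'\in\{1,2\}$ we have
\[
\int\sigma_v^i=1+O(\eta^2),\qquad\langle\sigma_u^i,U_{uv}\sigma_v^{i'}\rangle=\langle1,U_{uv}1\rangle+O(\eta^2).
\]
The graph $F[2]$ is triangle-free. So~\eqref{eq:expand} gives $I_j=1+js+O(\eta^2)$, where $s=\sum_{uv\in E(F)}\langle1,U_{uv}1\rangle=O(\eta)$. The linear terms now cancel:
\[
\EE\,\Delta=\frac{A^2}{a}\,(I_4-I_1I_3)=O(\eta^2).\qedhere
\]
\end{proof}

It remains to choose the optimisation problem. The natural objective is $n\log|w|+n^2\log a(w)$, but we must also keep $a(w)$ away from zero throughout the process. We therefore replace the logarithm by
\[
\Psi(a):=\begin{cases}\log a&\text{if }a\geq\gamma,\\ \frac12\log\big(\gamma(2a-\gamma)\big)&\text{if }\gamma/2<a<\gamma,\\ -\infty&\text{if }a\leq\gamma/2.\end{cases}
\]
Then $\Psi(a)\leq\log a$. For $a>\gamma/2$ we have $\Psi'(a)=1/\ell(a)$, where $\ell(a):=\min\{a,2a-\gamma\}$ is increasing and $2$-Lipschitz. Writing $\ell=\ell(a)$, it follows that
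\begin{align}
\Psi(a+h)&\geq\Psi(a)+\tfrac12\log(1+2h/\ell)&&\text{for }h\geq0,\label{eq:psi1}\\
\Psi(a+h)&\geq\Psi(a)+h/\ell-4h^2/\ell^2&&\text{for }|h|\leq\ell/4.\label{eq:psi2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
Let $\Phi_n(w):=n\log|w|+n^2\Psi(a(w))$. We prove by induction on $n$ that every weighting satisfies
\begin{equation}\label{eq:ind}
\log Z_n(w)\geq\Phi_n(w)-Cn .
\end{equation}
This suffices, as $\Psi(a)=\log a$ for $a\geq\gamma$. We may assume that $a(w)>\gamma/2$. Let $n_0\geq12$ be a large constant. The argument for~\eqref{eq:trivial} gives $Z_n(w)\geq|w|^n(\gamma/2)^{n^m}$, and $\Psi(a(w))\leq0$. So~\eqref{eq:ind} holds for $n\leq n_0$ if $C$ is large.

Let $n>n_0$. By compactness, some weighting $w'\leq w$ maximises $\Phi_n$ among all such weightings. As $Z_n$ is monotone, we may replace $w$ by $w'$. Write $a=a(w)>\gamma/2$ and $\ell=\ell(a)$. We claim that $w$ is $\eta$-uniform for $\eta:=3\ell/n$.

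Let the $f_v$ take values in $[0,1]$. For (U1), we may assume that $M(f)=\exp(-L)>0$ and that $h:=T(f)/M(f)-a$ is positive. Comparing $w$ with the weighting $(f_vw_v)$ gives $\Psi(a+h)\leq\Psi(a)+L/n$. By~\eqref{eq:psi1} and $n\geq12$,
\[
T(f)-aM(f)=h\exp(-L)\leq\frac\ell2\big(\exp(2L/n)-1\big)\exp(-L)\leq\frac{\ell L}{n}\exp(-5L/6)\leq\eta M(f)^{2/3}.
\]
For (U2), remove a small mass $\eps\,w_v(\Omega_v)$ from the point $x$. The derivative of $\Phi_n$ at $\eps=0$ is $-n+n^2(a-T_x(1))/\ell$, and this cannot be positive. This proves the claim.

As $\eta\leq3/n_0$, Lemma~\ref{lem:round} applies. On $\G$, the difference $a(w^x)-a$ is $O(\ell/n)$, and so is at most $\ell/4$ in absolute value if $n_0$ is large. By~\eqref{eq:psi2} and parts (a) and (b) of the lemma,
\[
\EE\big[\Psi(a(w^x))\mid\G\big]\geq\Psi(a)-O(\eta^2/\ell^2)=\Psi(a)-O(1/n^2).
\]
Now combine~\eqref{eq:rec}, Jensen's inequality, the induction hypothesis, and part (c):
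\begin{align*}
\log Z_n(w)&\geq\log|w|+\log a+\log\PP(\G)+\EE\big[\Phi_{n-1}(w^x)\mid\G\big]-C(n-1)\\
&\geq n\log|w|+(2n-1)\log a+(n-1)^2\Psi(a)-O(1)-C(n-1)\\
&\geq\Phi_n(w)-O(1)-C(n-1).
\end{align*}
The $O(1)$ term does not depend on $C$, so~\eqref{eq:ind} follows for large enough $C$.
\end{proof}

\section{Ramsey multiplicity and stability}\label{sec:mult}

The colour classes may all have $F$-density well below $k^{-e(F)}$, so Theorem~\ref{thm:mult} does not follow directly from Theorem~\ref{thm:main}. We first show that a colouring that is far from constant has a surplus on suitable subsets.

\begin{lemma}\label{lem:far}
For every $\delta>0$ there is $\eps=\eps(F,k,\delta)>0$ such that the following holds. If a $k$-colouring has $\max_i\|W_i-1/k\|_\square\geq\delta$, then there are a colour $i$ and sets $S_v$ of measure at least $\eps$ such that the average of $\prod_{uv\in E(F)}W_i(x_u,x_v)$ over $\prod_vS_v$ is at least $(1+\eps)k^{-e(F)}$.
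\end{lemma}
\begin{proof}
Suppose not, and take counterexamples with $\eps\to0$. The space of $k$-tuples of graphons is compact in the cut distance~\cite[Sections~9.3 and~17.1]{L12}. So, after measure-preserving rearrangements, a subsequence converges in the cut norm to a non-constant colouring $(W_i)$. In the limit, the average over every box of positive measure is at most $k^{-e(F)}$. Hence, for each $i$,
\begin{equation}\label{eq:ae}
\prod_{uv\in E(F)}W_i(x_u,x_v)\leq k^{-e(F)}\quad\text{almost everywhere.}
\end{equation}
Some $W_i$ exceeds $1/k$ on a set of positive measure. Let $R$ be the $k$-colour Ramsey number of $K_m$. We may choose points $y_0,\dots,y_R$ with $W_i(y_0,y_j)>1/k$ for all $j\geq1$, such that~\eqref{eq:ae} holds in every colour for every injection of $V(F)$ into these points.

Assign to each pair among $y_1,\dots,y_R$ a colour of largest weight. There are $m$ points all of whose pairs receive the same colour, which has weight at least $1/k$ on each of them. Any of these pairs can be the image of an edge of $F$, so~\eqref{eq:ae} forces all these weights to equal $1/k$. Then every colour has weight $1/k$ on these pairs. Mapping a non-isolated vertex of $F$ to $y_0$, and the other vertices to these points, contradicts~\eqref{eq:ae} for the colour $i$.
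\end{proof}

Together with~\eqref{eq:sets}, this immediately gives stability.

\begin{corollary}\label{cor:stab}
Let $F$ be triangle-free, $k\geq2$, and $\delta>0$. There is $\eps>0$ such that, for large $n$, every $k$-colouring with $\sum_it_{F[n]}(W_i)\leq k^{-(1-\eps)e(F)n^2}$ has $\|W_i-1/k\|_\square<\delta$ for all $i$.
\end{corollary}

For colourings close to constant we use Grothendieck's inequality~\cite{P12}, in the following form. If $\phi_x$ and $\chi_y$ are unit or shorter vectors in a real Hilbert space, then $\iint U(x,y)\langle\phi_x,\chi_y\rangle\leq2\|U\|_\square$.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Only the lower bound needs proof. Since $c_k(F[n])>0$ by Ramsey's theorem, we may assume that $n$ is large. By approximation, we may assume that the colouring is defined on a finite probability space $\Omega$.

Let $\lambda=\kappa n$, where $\kappa=\kappa(F,k)>0$ is chosen below. Until then, implicit constants depend only on $F$ and $k$, and not on $\kappa$. For nonzero $f:\Omega\to[0,1]$, let $\mu_f$ be the probability measure with density proportional to $f$, and let $p_i(f)$ be the edge density of $W_i$ with respect to $\mu_f$. Choose $i$ and $f$ to maximise
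\[
\lambda\log\big(kp_i(f)\big)+\log\int f ,
\]
and write $p=p_i(f)=(1+\delta)/k$. The maximum is nonnegative, as one sees by taking $f=1$. Hence $\delta\geq0$ and $\int f\geq(1+\delta)^{-\lambda}$. Let $t'$ denote densities with respect to $\mu_f$. For every colour $j$,
\begin{equation}\label{eq:cost}
t_{F[n]}(W_j)\geq(1+\delta)^{-\kappa mn^2}\,t'_{F[n]}(W_j).
\end{equation}

Let $U=W_i-p$, regarded on $(\Omega,\mu_f)$. If $h:\Omega\to[1/2,1]$, then maximality gives $p_j(fh)\leq2^{1/\lambda}p$ for every colour $j$. These densities sum to $1$, so $p_i(fh)=p+O(\delta+1/\lambda)$. In other words, $\langle h,Uh\rangle=O(\delta+1/\lambda)$ for all such $h$. By polarisation,
\[
\|U\|_\square=O(\delta+1/\lambda).
\]
Decreasing $f$ slightly at a point $x$ cannot improve the objective, which gives $(U1)(x)\geq-1/(2\lambda)$. As $U1$ has mean zero and $|U1|\leq1$, we get $\|U1\|_2^2\leq\|U1\|_1\leq1/\lambda$. Next, write $U_x=U(x,\cdot)$. Then $\|U_x\|_2\leq1$, and $\|UU_y\|_2\leq\|U\|_\square^{1/2}$ by~\eqref{eq:norms}. Grothendieck's inequality now gives
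\[
t'_{C_4}(U)=\iint U(x,y)\langle U_x,UU_y\rangle\leq2\|U\|_\square^{3/2}.
\]

Expand $t'_F(p+U)$ over the subgraphs of $F$. Terms with one edge vanish. As in the proof of Lemma~\ref{lem:count}(b), a term with at least two edges is at most $\|K_u\|_2\|K_{u'}\|_2$ in absolute value, where $K_u=\int\prod_zU(x_u,x_z)\,d\mu_f(x_u)$ and $z$ runs over the neighbours of $u$ in the subgraph. If there is one neighbour, then $\|K_u\|_2^2=\|U1\|_2^2$. If there are $d\geq2$, then $\|K_u\|_2^2=\iint\langle U_x,U_{x'}\rangle^d\leq t'_{C_4}(U)$. Therefore,
\[
k^{e(F)}\,t'_F(W_i)\geq1+\delta-O(\delta^{3/2}+1/\lambda).
\]
So there is $\delta_0=\delta_0(F,k)>0$ such that, for $\delta\leq\delta_0$ and large $\lambda$,
\begin{equation}\label{eq:near}
\log\big(k^{e(F)}\,t'_F(W_i)\big)\geq\delta/4-O(1/\lambda).
\end{equation}

Let $\eps=\eps(F,k,\delta_0/k)$ be given by Lemma~\ref{lem:far}, and fix $\kappa$ with $\kappa m\leq1/4$ and $k^{\kappa m}\leq1+\eps$. If $\delta\leq\delta_0$, then~\eqref{eq:cost}, \eqref{eq:near} and Theorem~\ref{thm:main} give
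\[
t_{F[n]}(W_i)\geq k^{-e(F)n^2}\exp\big(\delta n^2/4-\kappa m\delta n^2-O(n)\big)\geq k^{-e(F)n^2}\exp(-O(n)).
\]
If $\delta>\delta_0$, we apply Lemma~\ref{lem:far} and~\eqref{eq:sets} to the colouring on $(\Omega,\mu_f)$, viewed as a tuple of step graphons. For some colour $j$,
\[
t'_{F[n]}(W_j)\geq(1+\eps)^{n^2}k^{-e(F)n^2}\exp(-O(n)).
\]
Since $1+\delta\leq k$, the factor $(1+\eps)^{n^2}$ compensates for the loss in~\eqref{eq:cost}.
\end{proof}

\section{Graphs with a triangle}\label{sec:triangle}

For Theorem~\ref{thm:triangle} we accumulate order $n^2$ small perturbations of the constant colouring, which together create a deficit of triangles in every colour. A single perturbation of this kind underlies the local results of~\cite{CY,KNNVW}. The use of weak geometric correlations to obtain a gain exponential in the number of edges is in the spirit of Ma, Shen, and Xie~\cite{MSX}.

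\begin{lemma}\label{lem:ising}
Let $H$ be a graph on $N$ vertices, let $\xi_v$ be independent uniform signs, and let $|s_{uv}|\leq s\leq1/(2N)$. Then, with an absolute implicit constant,
\[
\EE\prod_{uv\in E(H)}(1+s_{uv}\xi_u\xi_v)=1+\sum_{\text{triangles }uvz}s_{uv}s_{vz}s_{zu}+O\big((sN)^4\big).
\]
\end{lemma}
\begin{proof}
The expectation is the sum of $\prod s_{uv}$ over the subgraphs with all degrees even. Each of these is an edge-disjoint union of cycles. Let $X$ be the sum of $s^{e(C)}$ over all cycles $C$ in $H$, so that $X\leq\sum_{j\geq3}(sN)^j\leq2(sN)^3$. Single cycles of length at least four contribute $O((sN)^4)$. Unions of two or more cycles contribute at most $\exp(X)-1-X=O((sN)^6)$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Implicit constants depend only on $F$ and $k$. We shall choose small constants $\alpha,\beta>0$, then a large constant $u\geq1$, and then a small constant $s>0$. Put $\theta=s/n$ and $J=kn^2$. Let $b^j\in\mathbb R^k$ have entry $-(k-1)$ in the coordinate congruent to $j$ modulo $k$, and entry $1$ elsewhere.

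The colouring is defined on $\{\pm1\}^J$ with the uniform measure. For a pair $(x,y)$, start with $P^0=(1,\dots,1)\in\mathbb R^k$. Call the pair \emph{active} at step $j$ if $\|P^{j-1}-P^0\|_\infty\leq\alpha$, and set
\[
P^j=\begin{cases}P^{j-1}+\theta x_jy_j\,b^j&\text{if the pair is active at step }j,\\ P^{j-1}&\text{otherwise.}\end{cases}
\]
An inactive pair stays inactive. The entries of $P^j$ sum to $k$, and for large $n$ they lie in $[1-2\alpha,1+2\alpha]\subseteq[1/2,3/2]$. Thus $W_i:=P_i^J/k$ defines a $k$-colouring.

Fix a colour $i$. Let $H=F[n]$, which has $N=mn$ vertices and $\tau\geq n^3$ triangles. Map its vertices to independent uniform points of $\{\pm1\}^J$ and reveal their coordinates one at a time. Let $Y_j$ be the product of $P_i^j$ over the edges of $H$, so that $t_H(W_i)=k^{-e(H)}\EE Y_J$. Given the first $j-1$ coordinates, $Y_j/Y_{j-1}$ is a product as in Lemma~\ref{lem:ising}. Its coefficients are $\theta b_i^j/P_i^{j-1}$ on the active edges and $0$ on the others.

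Let $B_j$ be the event that more than $\beta n^2$ edges of $H$ are inactive at step $j$. It is determined by the first $j-1$ coordinates, and $B_j\subseteq B_{j+1}$. Outside $B_j$, at most $\beta n^2N=O(\beta\tau)$ triangles contain an inactive edge. Also $(\theta N)^4=O(s\theta^3\tau)$. So, outside $B_j$, Lemma~\ref{lem:ising} bounds the conditional expectation of $Y_j/Y_{j-1}$ by
\[
\exp\Big(\theta^3\tau\big((b_i^j)^3+O(\alpha+\beta+s)\big)\Big).
\]
The sum of $(b_i^j)^3$ over $k$ consecutive steps is $(k-1)-(k-1)^3\leq-6$, because $k\geq3$. For small $\alpha$, $\beta$ and $s$, we conclude that
\begin{equation}\label{eq:good}
\EE\big[Y_J1_{B_J^c}\big]\leq\exp(-5n^2\theta^3\tau)\leq\exp(-5s^3n^2).
\end{equation}

To control $B_J$, let $Q_j$ be the sum of $\|P^j-P^0\|_2^2$ over the edges of $H$. Then $Q_J\geq\beta\alpha^2n^2$ on $B_J$. Writing $\xi_v$ for the $j$th coordinate of the vertex $v$, we have
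\[
u(Q_j-Q_{j-1})=\sum_{vz\in E(H)}h_{vz}\xi_v\xi_z+O(u\theta^2N^2),
\]
where $h_{vz}=O(u\theta)$ is determined by the earlier coordinates. Use the identity $\exp(h\xi)=\cosh h\,(1+\xi\tanh h)$ and Lemma~\ref{lem:ising}. If $us$ is small, the conditional expectation of $\exp(u(Q_j-Q_{j-1}))$ is at most $\exp(O(u^2s^2))$. Hence,
\[
\PP(B_J)\leq\exp\big(O(u^2s^2n^2)-u\beta\alpha^2n^2\big).
\]
Choosing $u$ large and then $s$ small makes this at most $\exp(-2e(F)n^2)$. Since $Y_J\leq2^{e(F)n^2}$, we get $\EE[Y_J1_{B_J}]\leq\exp(-e(F)n^2)$. Together with~\eqref{eq:good}, this proves the bound on $t_{F[n]}(W_i)$.

Finally, run the same process with $F$ in place of $H$. By Lemma~\ref{lem:ising}, each step multiplies $\EE Y_j$ by $1+O(\theta^3)$. As $J\theta^3=O(1/n)$, this gives $t_F(W_i)=(1+O(1/n))k^{-e(F)}$.
\end{proof}

\end{document}
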